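\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\edges}{\mathsf{e}}
\newcommand{\verts}{\mathsf{v}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
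\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sw}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Upper tail for eigenvalues of random regular graphs]{Upper tail for the extreme eigenvalues\\ of sparse random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60B20, 60F10}
\keywords{Random regular graph, spectral gap, large deviations, switching}

\begin{document}

\begin{abstract}
Consider the probability that a uniformly random $d$-regular graph on $n$ vertices has a non-trivial eigenvalue outside $[-2\sqrt{d-1},2\sqrt{d-1}]$. We find its sharp decay rate for every degree $1\ll d\ll n$ and every level $x=r+(d-1)/r$ between $(2+\delta)\sqrt d$ and $d$. The second eigenvalue reaches $x$ with probability $(d/n)^{(1/2+o(1))r^2}$, and the least eigenvalue reaches $-x$ with probability $(d/n)^{(1+o(1))r^2}$. These are the costs of planting a clique and a complete bipartite graph, respectively. In particular, both eigenvalues satisfy a large deviation principle of speed $d\log(n/d)$, with explicit, discontinuous rate functions. For fixed $d$ the same argument gives the polynomial decay exponents.
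\end{abstract}

\maketitle

\section{Introduction}

Let $G=G_n^d$ be chosen uniformly among the simple $d$-regular graphs on $[n]$, where $3\le d=d_n=o(n)$ and $nd$ is even, and set $p:=d/n$. Denote by $d=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$ the eigenvalues of its adjacency matrix $A$, and put $\lambda^+:=\lambda_2$, $\lambda^-:=-\lambda_n$. The upper tail problem for the edge of the spectrum is to estimate
\begin{equation}\label{eq:UT}
\UT^\sigma(n,d,x):=-\log\bP(\lambda^\sigma\ge x),\qquad \sigma\in\{+,-\},\quad 2\sqrt{d-1}<x\le d .
\end{equation}
In other words, one asks how unlikely it is for a random regular graph to miss the optimal spectral gap by a given amount.

The typical size of $\lambda^\pm$ has been studied at length. For fixed $d$, Friedman \cite{Fri} proved Alon's conjecture that $\lambda^\pm\le2\sqrt{d-1}+o(1)$ with high probability (see \cite{Bor} for another proof and \cite{HMY} for the fluctuations). For growing $d$ the bound $O(\sqrt d)$ was completed in \cite{CGJ,TY}. The sharp constant, conjectured by Vu, was obtained in overlapping ranges of $d$ by Bauerschmidt, Huang, Knowles and Yau \cite{BHKY}, Sarid \cite{Sar} and He \cite{He}. For polynomially large $d$, the results of \cite{BHKY,He} give $\UT^\sigma(n,d,(2+\delta)\sqrt d)\gg\log n$.

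Sharp tail exponents have been found for fixed $d$, in models built from random permutations. Friedman \cite{Fri} and Friedman and Kohler \cite{FK} traced the probability of an outlier to small dense subgraphs, called tangles. Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} determined the whole staircase of exponents for the permutation model, which allows loops. For sparse Erd\H{o}s--R\'enyi (ER) graphs, upper tails of edge eigenvalues are derived in \cite{BBG,BG,CD}. At the scale $\sqrt{np}$, Augeri and Basak \cite{AB} show that the speed is $np$, the outlier being produced by one vertex of large degree. A regular graph has no such vertex, and to our knowledge not even the order of $\UT^\sigma(n,d,3\sqrt d)$ was known when $d\to\infty$.

Our starting point is the work of Bhattacharya and Dembo \cite{BD} on upper tails of homomorphism counts in $G_n^d$, continued in \cite{BK,Gun}. They found that the degree constraint eliminates hubs and leaves planted cliques, which can be inserted by switchings at the ER price of $\log(1/p)$ per edge. They also imported ER estimates by conditioning on regularity. We show that the same planting governs the edge of the spectrum. Write $a_n\sim b_n$ when $a_n/b_n\to1$, and set
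\[
\Lambda(r):=r+\frac{d-1}{r},\qquad \kappa_+:=\frac12,\qquad \kappa_-:=1,\qquad L:=\log(1/p).
\]
The function $\Lambda$ maps $[\sqrt{d-1},d-1]$ increasingly onto $[2\sqrt{d-1},d]$.

\begin{thm}\label{thm:main}
Fix $\delta>0$ and $\sigma\in\{+,-\}$. Suppose that $1\ll d\ll n$ and $(2+\delta)\sqrt d\le x=x_n\le d$. Then
\begin{equation}\label{eq:main}
\UT^\sigma(n,d,x)\sim\kappa_\sigma\,r^2\log(n/d),\qquad\text{where}\quad r:=\Lambda^{-1}(x)=\frac{x+\sqrt{x^2-4(d-1)}}{2}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:ldp}
If $1\ll d\ll n$, then $\lambda^\sigma/\sqrt d$ satisfies the large deviation principle of speed $d\log(n/d)$. The rate function is $+\infty$ for $y<2$, vanishes at $y=2$, and equals $\frac{\kappa_\sigma}{4}\big(y+\sqrt{y^2-4}\big)^2$ for $y>2$.
\end{cor}

\begin{remark}
The speed exceeds that of the ER-model by the factor $\log(n/d)$, and the two ends of the spectrum differ by a factor of two. The rate jumps at $y=2$, in line with the fact that a clique needs about $\sqrt d$ vertices to create an outlier. When $x$ is of order $d$ and $d\gg\sqrt n\log n$, the case $\sigma=+$ of \eqref{eq:main} can be read from the results of \cite{BD} for four-cycles. That route gives nothing for $x=o(d)$. We do not treat $d$ of order $n$, nor $x\sim2\sqrt d$.
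\end{remark}

One half of Theorem \ref{thm:main} comes from planting $K_k$ or $K_{k,k}$, with $k$ slightly larger than $r$.

\begin{propo}\label{prop:plant}
In the setting of Theorem \ref{thm:main}, $\UT^\sigma(n,d,x)\le(1+o(1))\kappa_\sigma r^2L$.
\end{propo}

The main task is to rule out every cheaper mechanism. Conditioning the ER-model costs order $n\log d$, which for $x=O(\sqrt d)$ is far more than \eqref{eq:main}, so it can only supply information on the bulk of the spectrum. To describe what replaces it, let $F$ be a finite simple graph with adjacency matrix $A_F$ and diagonal matrix of degrees $D_F$. Its \emph{excess} and its \emph{Bethe Hessian} (cf.\ \cite{Bass,SKZ}) are
\[
\exc(F):=\edges(F)-\verts(F),\qquad H_F(z):=(z^2-1)\Id-zA_F+D_F ,
\]
where $\edges(F)$ and $\verts(F)$ count edges and vertices. We identify $\sigma$ with $\pm1$, and treat separately the degrees below and above $d_\star:=\exp((\log n)^{1/4})$.

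\begin{propo}\label{prop:small}
Fix $\vep\in(0,1)$. Let $3\le d\le d_\star$, $z\in[\sqrt{d-1},d]$, and let $m$ be an integer with $1\le m\le z^2/\vep$ (all may depend on $n$). Suppose that $H_F(\sigma z)\succeq0$ for every connected $F$ of maximal degree at most $d$ with $\exc(F)<m$. Then
\[
\bP\big(\lambda^\sigma\ge(1+\vep)\Lambda(z)\big)\le n^{-(1-o(1))m}.
\]
\end{propo}

\begin{propo}\label{prop:large}
Fix $\vep\in(0,1/4)$ and let $d_\star\le d\ll n$. For all large $n$ and $\sqrt d/(1-\vep)\le r\le d-1$,
\[
\bP\big(\lambda^\sigma\ge\Lambda(r)\big)\le\exp\big(-(1-4\vep)\kappa_\sigma r^2L\big).
\]
\end{propo}

Both proofs rest on the following observation. If $\phi\perp\mathbf 1$ is a unit eigenvector of eigenvalue $\sigma\Lambda(r)$ and $t=\sigma/r$, then the cavity messages $y_{ij}=\phi_i-t\phi_j$ satisfy
\begin{equation}\label{eq:overlap}
t\sum_{i\sim j}y_{ij}y_{ji}=(1-t^2)\big(1-(d-1)t^2\big)>0 .
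\end{equation}
Here and below $\sum_{i\sim j}$ runs over oriented edges. On the other hand, a switching of two edges merely exchanges the messages they carry, up to a small error. So $y_{ij}$ and $y_{ji}$ ought to be uncorrelated, except on dense subgraphs. We make this rigorous by replacing the eigenvector with a spectral window and comparing nested windows. Switchings are a standard tool in the resolvent analysis of $G_n^d$, see \cite{BHKY,He,HMY}. We also borrow the exclusion of tangles from \cite{Fri}, and the split into heavy and light edges from Kahn and Szemer\'edi \cite{FKS}.

As a by-product we get the counterpart, for simple graphs, of the staircase in \cite{CGTV}. Let $\rho(F)$ be the least $\rho\ge1$ such that $H_F(z)\succeq0$ for all $z\ge\rho$. (For connected $F$ of positive excess this is the non-backtracking spectral radius, a fact we do not use.) Let $m_\sigma(r)$ be the least excess of a connected graph $F$ of maximal degree at most $d$ with $\rho(F)>r$, where $F$ must be bipartite if $\sigma=-$.

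\begin{thm}\label{thm:fixed}
Fix $d\ge3$ and $r\in(\sqrt{d-1},d-1)$ which is not one of the finitely many jumps of $m_\sigma(\cdot)$. Then $\UT^\sigma(n,d,\Lambda(r))\sim m_\sigma(r)\log n$.
\end{thm}

Section \ref{sec:plant} collects three preliminary lemmas and proves Proposition \ref{prop:plant}. Section \ref{sec:small} studies the effect of one switching and proves Proposition \ref{prop:small}. Proposition \ref{prop:large} is proved in Section \ref{sec:large}, and the short Section \ref{sec:end} deduces the theorems and the corollary.

Throughout, $J$ is the all-ones matrix and $W:=A-pJ$. Thus $W\mathbf 1=0$, and for $x>0$ we have $\lambda^\sigma\ge x$ if and only if $\sigma W$ has an eigenvalue in $[x,\infty)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\be_i$ for the coordinate vectors. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\lesssim$ may depend on $\vep$ and $\delta$, and $n$ is always assumed large.

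\section{Planted cliques and bicliques}\label{sec:plant}

\subsection{Preliminary estimates}
The first lemma is a variant of the switching bounds in \cite{KSV} and \cite[Lemma 2.5]{BD}. We give the proof because the same switching is needed again.

\begin{lemma}\label{lem:sub}
Let $F$ be a graph on $[n]$ of maximal degree at most $d$, with $\edges(F)\le nd/10$. Then $\bP(uu'\in G\,|\,F\subseteq G)\le2p$ for any pair $uu'\notin F$, and
\[
(p/23)^{\edges(F)}\le\bP(F\subseteq G)\le(2p)^{\edges(F)} .
\]
\end{lemma}

\begin{proof}
Write $N[u]$ for the closed neighborhood of $u$. If $G\supseteq F\cup\{uu'\}$, there are at least $nd/2$ oriented edges $ab$ of $G\setminus F$ with $a\notin N[u]$ and $b\notin N[u']$. Replacing $uu',ab$ by $ua,u'b$ gives a graph that contains $F$ but not $uu'$, and each such graph arises at most $d^2$ times. This yields both upper bounds.

Next let $F'\subset F$ have degrees $(d'_u)$, let $uu'\in F\setminus F'$, and suppose $G$ contains $F'$ but not $uu'$. Choose edges $ua$ and $u'b$ of $G\setminus F'$, allowing $a=b$. Then choose an oriented edge $cc'$ of $G\setminus F'$ that avoids $u,u'$, with $c\notin N[a]$ and $c'\notin N[b]$. There are at least $nd/2$ choices for $cc'$. The switching
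\begin{equation}\label{eq:six}
\{ua,\ u'b,\ cc'\}\ \longmapsto\ \{uu',\ ac,\ bc'\}
\end{equation}
gives a simple $d$-regular graph containing $F'\cup\{uu'\}$, and each graph arises at most $(nd)^2$ times. Hence $\bP(uu'\in G\,|\,F'\subseteq G)\ge(d-d'_u)(d-d'_{u'})/(3nd)$. Multiply over the edges of $F$, using $d(d-1)\cdots(d-j+1)\ge(d/e)^j$ and $3e^2<23$.
\end{proof}

The constants $\kappa_\pm$ come from the next, deterministic lemma. Note that a connected subgraph of a connected graph $F$ has excess at most $\exc(F)$.

\begin{lemma}\label{lem:bethe}
Let $F$ be connected and $z>1$.
\begin{enumerate}
\item[(a)] $H_F(z)\succeq0$ if $\exc(F)+1\le z(z+1)/2$, or if $F$ is bipartite and $\exc(F)+1\le z^2$.
\item[(b)] $H_F(-z)\succeq0$ if $H_{F'}(z)\succeq0$ for all connected bipartite $F'\subseteq F$.
\end{enumerate}
In particular, if $F$ has maximal degree at most $d$, then
\begin{equation}\label{eq:bethe}
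\exc(F)+1\le\kappa_\sigma z^2\quad\Longrightarrow\quad H_F(\sigma z)\succeq0\quad\Longrightarrow\quad\sigma A_F\preceq\Lambda(z)\Id .
\end{equation}
\end{lemma}

\begin{proof}
(a) Write $H_F(z)=(z^2-1)\Id+\sum_{ab\in F}Q_{ab}$, where $Q_{ab}$ is the symmetric matrix of the form $v\mapsto v_a^2+v_b^2-2zv_av_b$. By Perron--Frobenius the least eigenvalue $\mu$ of $H_F(z)$ has a positive eigenvector $v$. Let $u$ maximize $v_u$ and set $w_a:=z^{-\mathrm{dist}(u,a)}$.

If $ab$ is an edge with $a$ farther from $u$ than $b$, then $Q_{ab}w=-(z^2-1)w_a\be_a$. So the term $(z^2-1)\Id$ and the edges of a breadth-first tree rooted at $u$ together contribute $(z^2-1)\be_u$ to $H_F(z)w$. There are $\exc(F)+1$ further edges. For one of the type just considered, $\mathrm{dist}(u,a)\ge2$, so $\ip{v}{Q_{ab}w}\ge-(z^2-1)v_u/z^2$. For one whose ends are equidistant from $u$, which cannot occur in a bipartite graph,
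\[
\ip{v}{Q_{ab}w}=-(z-1)w_a(v_a+v_b)\ge-(z^2-1)v_u\,\frac{2}{z(z+1)} .
\]
Under either hypothesis it follows that $\mu\ip vw=\ip{v}{H_F(z)w}\ge0$.

(b) Given $v$, let $F'$ be the bipartite spanning subgraph formed by the edges with $v_av_b<0$, and let $\bar v_a:=|v_a|$. Then $\ip{v}{H_F(-z)v}\ge\ip{\bar v}{H_{F'}(z)\bar v}\ge0$.

The first implication in \eqref{eq:bethe} follows from (a) and (b), and the second from $D_F\preceq d\,\Id$.
\end{proof}

We obtain bulk estimates by conditioning the ER-model on regularity, as in \cite{BD} and \cite{TVW}. Let $\mu_{\rm sc}$ denote the semicircle law on $[-2,2]$.

\begin{lemma}\label{lem:bulk}
Let $1\ll d\ll n$ and $n\log d\le u\ll nd$. Each of the following holds with probability at least $1-e^{-u}$, with non-random $o(1)$ and $O(u)$.
\begin{enumerate}
\item[(a)] For given functions $\varphi=\varphi_n$ that are uniformly bounded and uniformly Lipschitz,
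\[
\frac1n\sum_j\Big(\varphi\big(W/\sqrt{d-1}\big)_{jj}-\int\varphi\,d\mu_{\rm sc}\Big)^2=o(1).
\]
\item[(b)] If $d\ge d_\star$ and $\delta>0$ is fixed, then $\sum_{i\ge2}\big(|\lambda_i|-(2+\delta)\sqrt{d-1}\big)_+^2=O(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_1$ be an ER-graph of edge probability $p':=d/(n-1)$ and set $W_1:=A_{G_1}-pJ$. This matrix is within $2p'$ of $A_{G_1}-\bE A_{G_1}$ in norm. With probability tending to one:
\begin{itemize}
\item $\edges(G_1)=(1+o(1))nd/2$;
\item the estimate in (a) holds for $W_1$, since by Wigner's moment computation the spectral measure of $W_1/\sqrt{d-1}$ at a given vertex tends to $\mu_{\rm sc}$ in probability;
\item if $d\ge d_\star$, then $\|W_1\|\le x_1:=(2+\delta)\sqrt{d-1}$, since $\|A_{G_1}-\bE A_{G_1}\|\le(2+o(1))\sqrt d$ with high probability once $d\gg\log n$ (see \cite{BBK}).
\end{itemize}
Let $\mathcal A$ be the set of graphs with these properties. Talagrand's inequality \cite[Theorem 4.1.1]{Tal} states that $\bP(G_1\in\mathcal A)\,\bP(d_T(G_1,\mathcal A)\ge s)\le e^{-s^2/4}$, where
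\[
d_T(G,\mathcal A):=\sup_{|w|\le1}\ \min_{G_0\in\mathcal A}\ \sum_{e\in G\triangle G_0}|w_e| .
\]
By the asymptotic enumeration of regular graphs \cite[Corollary 1.5]{LW},
\[
\bP(G_1\text{ is $d$-regular})\sim\sqrt2\,e^{1/4}\,\bP\big(\mathrm{Bin}(n-1,p')=d\big)^n\ge e^{-n\log d}.
\]
Hence $d_T(G_n^d,\mathcal A)=O(\sqrt u)$ with probability at least $1-e^{-u}$. We work on this event, and write $W_0:=A_{G_0}-pJ$.

Taking $w$ constant on the edges of $G$ and zero elsewhere, we find $G_0\in\mathcal A$ that misses only $O(\sqrt{und})=o(nd)$ edges of $G$. Comparing edge counts gives $\|W-W_0\|_{\HS}^2=o(nd)$. Part (a) follows, as a Lipschitz function acts on symmetric matrices with the same Lipschitz constant in $\|\cdot\|_{\HS}$.

For (b), let $M$ be the image of $W$ under $y\mapsto\mathrm{sgn}(y)(|y|-x_1)_+$. Then $\tr MW=\|M\|_{\HS}^2+x_1\tr|M|$, whereas $\tr MW_0\le x_1\tr|M|$ for all $G_0\in\mathcal A$. Taking $w$ proportional to the entries of $M$, we get for some $G_0\in\mathcal A$ that $\|M\|_{\HS}^2\le\tr M(W-W_0)\lesssim\sqrt u\,\|M\|_{\HS}$.
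\end{proof}

We apply part (a) to a truncated resolvent. Let $\lambda=\sigma\Lambda(r)$, with $r/\sqrt d$ bounded below by a constant larger than one. Then $\Delta:=|\lambda|-2\sqrt{d-1}=r(1-\sqrt{d-1}/r)^2$ is of order $r$. Let $\chi(y)$ equal $1$ for $|y|\le|\lambda|-\Delta/2$, vanish for $|y|\ge|\lambda|-\Delta/4$, and be linear in between. Set
\begin{equation}\label{eq:q}
q(y):=\chi(y)/(\lambda-y).
\end{equation}
The functions $rq(\sqrt{d-1}\,\cdot)$ and $r(\chi q)(\sqrt{d-1}\,\cdot)$ are uniformly bounded and uniformly Lipschitz. By the formula for the Stieltjes transform of $\mu_{\rm sc}$, both have integral $\sigma$ against $\mu_{\rm sc}$.

\subsection{Proof of Proposition \ref{prop:plant}}
Fix $\vep>0$. For an integer $k$ to be chosen, let $F$ be a fixed copy of $K_k$ if $\sigma=+$, and of $K_{k,k}$ if $\sigma=-$, on a vertex set $S\subset[n]$. Let $w$ be the unit vector supported on $S$ that is constant if $\sigma=+$, and takes opposite constant values on the two sides if $\sigma=-$. Then $\sigma\ip{w}{A_Fw}\ge k-1$ and $\edges(F)\le\kappa_\sigma k^2$. Since $\vep$ is arbitrary and $L\to\infty$, it suffices to find $k\le(1+2\vep)r$ and a constant $c_0>0$ with
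\begin{equation}\label{eq:goal}
\bP(\lambda^\sigma\ge x)\ge\tfrac12(c_0p)^{\edges(F)} .
\end{equation}
Passing to subsequences, we may assume that one of the following cases holds.

\smallskip\noindent{\bf Case 1} ($r\gg\sqrt d$). Here $x\sim r$. Take $k=\lceil(1+\vep)x\rceil$, unless $F$ would then have degree at least $d$. In that event decrease $k$ until $F$ is $d$-regular, so that $F\subseteq G$ forces $\lambda^\sigma=d$. Otherwise, given $F\subseteq G$, Lemma \ref{lem:sub} and Markov's inequality show that with probability at least $1/2$ the set $S$ spans at most $4pk^2$ further edges. Then $\sigma\ip{w}{Ww}\ge k-1-O(pk)\ge x$. Either way \eqref{eq:goal} follows from Lemma \ref{lem:sub}.

\smallskip\noindent{\bf Case 2} ($r=O(\sqrt d)$). Take $k=\lceil(1+\vep)r\rceil$, $\lambda=\sigma x$ and $q$ as in \eqref{eq:q}. Let $M$ be either $\sigma rq(W)$ or $\sigma r(\chi q)(W)$. Then $\|M\|=O(1)$. By vertex symmetry and Lemma \ref{lem:bulk}(a), $\bE(M_{aa}-1)^2=o(1)$, and $\bE M_{ab}^2=O(1/n)$ for $a\ne b$. As $k^2=o(n)$, the restriction of $Mw$ to $S$ is within $o(1)$ of $w$ in probability. Also, $S$ spans $o(k^2)$ edges with high probability, in which case $\|A_{G[S]}\|=o(k)$.

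Write $W^\circ:=W-A_{G[S]}$ and $v:=\sigma rq(W)w$, and note that $(\lambda-y)q(y)^2=\chi(y)q(y)$. We thus have a set $\CC_0$ of graphs, of probability at least $1/2$, on which $\edges(G[S])=o(k^2)$ and
\begin{equation}\label{eq:test}
|v|=O(1),\qquad|v_S-w|=o(1),\qquad\sigma\ip{v}{(W^\circ-\lambda)v}\ge-(1+o(1))r .
\end{equation}

Start from $G_0\in\CC_0$, keep its vector $v$ fixed, and go through the edges $uu'$ of $F$ in a fixed order. Insert each absent edge by a switching \eqref{eq:six} in which $a,b,c,c'$ lie outside $S\cup\{j:|v_j|>C/\sqrt d\}$. For a large constant $C$ the excluded set has at most $d/2$ vertices, so at least $(d/2)^2nd/2$ switchings are available at each stage. Let $\CC_s$ be the set of all graphs obtainable in this way after $s$ edges of $F$ have been treated. A given graph results from at most $(nd)^2$ switchings that insert $uu'$. Hence $|\CC_s|\le(1+8/p)|\CC_{s+1}|$, and $\CC_{\edges(F)}$ has probability at least $\frac12(p/9)^{\edges(F)}$.

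Each switching changes $\ip{v}{W^\circ v}$ by $O\big((|v_u|+|v_{u'}|)/\sqrt d+1/d\big)$. The total change is $O(k^{3/2}/\sqrt d+k^2/d)=o(r)$, so \eqref{eq:test} persists. At the end $\|A_{G[S]}-A_F\|=o(k)$, and therefore $\sigma\ip{v}{(W-\lambda)v}\ge k-r-o(r)>0$. This proves \eqref{eq:goal}. \qed

\section{Cavity messages and small degrees}\label{sec:small}

\subsection{The effect of one switching}
From now on a \emph{switching} of $G$ is a quadruple $(i,k,j,l)$ of distinct vertices with $ik,jl\in G$ and $ij,kl\notin G$. It produces the graph $G'$ in which $ij,kl$ replace $ik,jl$. Primes mark quantities computed in $G'$. The matrix $\xi:=W'-W$ is supported on $V_0\times V_0$, where $V_0:=\{i,j,k,l\}$, and has $\|\xi\|=2$, $\|\xi\|_{\HS}^2=8$. For a function $X$ of the graph and the switching, set
\[
\sw{X}:=\frac1{nd}\,\bE\sum_{\text{switchings of }G}X .
\]
The map $(G;i,k,j,l)\mapsto(G';i,j,k,l)$ is an involution and the law of $G$ is uniform. So $\sw X$ may equally be computed by drawing $G'$ uniformly and summing over its switchings $(i,j,k,l)$.

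Let $I$ be a closed interval with $0\notin I$, and let $\Pi$ be the spectral projection of $W$ on $I$. Let $f:\R\to[0,1]$ and $g=tf$, where $t:I\to[-1,1]$. Assume that $f$ and $g$ vanish off $I$ and are $\omega$-Lipschitz. Define the vector-valued messages and their envelope by
\[
Y_{ij}:=f(W)\be_i-g(W)\be_j,\qquad a_c:=|\Pi\be_c|,\qquad a:=\max_{c\in V_0}a_c .
\]
Clearly $|Y_{ij}|\le a_i+a_j$. Since $f(W)\mathbf 1=g(W)\mathbf 1=0$, we also have
\begin{equation}\label{eq:zero}
\sum_{j\sim l}Y_{jl}=0 .
\end{equation}
Let $f_\mu(y):=(f(\mu)-f(y))/(\mu-y)$, with $f_\mu(\mu):=0$, and define $g_\mu$ likewise. Set
\begin{equation}\label{eq:zeta}
\begin{aligned}
\theta_\mu&:=f_\mu(W)\be_j-g_\mu(W)\be_l-g(\mu)\be_j,\\
\zeta_1&:=\omega\big(|\Pi\be_j|+|\Pi\be_l|\big)+\sup_{\mu\in I}\max_{c\in V_0}|\theta_\mu(c)| .
\end{aligned}
\end{equation}
Define $\zeta_2$ by exchanging $(j,l)$ with $(i,k)$. Both are computed in $G$.

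\begin{lemma}\label{lem:stable}
We have $|Y'_{ji}-Y_{jl}|\lesssim\zeta_1(a+a')$ and $|Y'_{ij}-Y_{ik}|\lesssim\zeta_2(a+a')$. Consequently, if $\gamma:\R^n\to\R^n$ is $1$-Lipschitz with $\gamma(0)=0$, then
\begin{equation}\label{eq:stable}
\big|\ip{\gamma(Y'_{ij})}{Y'_{ji}}-\ip{\gamma(Y_{ik})}{Y_{jl}}\big|\lesssim\big(\zeta_1|Y_{ik}|+\zeta_2|Y_{jl}|\big)(a+a')+\zeta_1\zeta_2(a+a')^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ run over an orthonormal eigenbasis of $W'$, with eigenvalue $\mu=\mu(\phi)$. Since $(\mu-W)\phi=\xi\phi$, for any vector $y$,
\begin{equation}\label{eq:divided}
\ip{\phi}{(f(W')-f(W))y}=\ip{\xi\phi}{f_\mu(W)y},
\end{equation}
and likewise for $g$. As $\xi\be_j=\be_i-\be_l$,
\[
Y'_{ji}-Y_{jl}=(f(W')-f(W))\be_j-(g(W')-g(W))\be_l-g(W')\xi\be_j .
\]
Its coordinate along $\phi$ is therefore $\ip{\xi\phi}{\theta_\mu}$, which involves only the entries of $\theta_\mu$ on $V_0$.

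For $\mu\in I$ these entries are at most $\zeta_1$, and $\sum_{\mu(\phi)\in I}|\xi\phi|^2=\|\xi\Pi'\|_{\HS}^2\le16a'^2$. For $\mu\notin I$ we have $g(\mu)=0$, while $f_\mu$ and $g_\mu$ vanish off $I$ and are bounded by $\omega$. Then $|\theta_\mu(c)|\le\omega a_c(a_j+a_l)\le\zeta_1a$, and $\sum_\phi|\xi\phi|^2=8$. This proves the first bound. The second is symmetric, and \eqref{eq:stable} follows from the two.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}
Set $R:=\lfloor\sqrt{\log n}\rfloor$, $M:=\lceil(m+1)\log n\rceil$ and $\eta:=\vep/(2M)$. Since $d\le d_\star$, each of $d$, $m$, $1/\eta$ is $e^{o(R)}$, while $d^{O(R)}=n^{o(1)}$. Call a cycle \emph{short} if its length is at most $10R$. Let $\TT$ be the event that $G$ has at most $\sqrt n$ short cycles, and that each connected subgraph of radius at most $R$ has excess less than $m$. Let $\Phi$ be the indicator of $\TT$.

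\smallskip\noindent{\bf Step 1} (The cost of a tangle). We claim that
\begin{equation}\label{eq:T}
\bP(\TT^c)\le n^{-(1-o(1))m}.
\end{equation}
In a graph of radius at most $R$ and excess at least $m$, keep $m+1$ edges outside a breadth-first tree, together with the tree paths from their ends to the root. This gives a connected graph of excess $m$ on $v\le5Rm$ vertices. By Cayley's formula there are at most $\binom nvv^{v-2}v^{2(m+1)}\le(en)^vv^{2m}$ such graphs in $K_n$. By Lemma \ref{lem:sub}, one of them appears with probability at most $\sum_{v\le5Rm}(2ed)^v(2pv^2)^m\le n^{-(1-o(1))m}$.

Next, a short cycle meets only $n^{o(1)}$ others. So any $\sqrt n$ short cycles include $s:=\lceil n^{1/3}\rceil$ disjoint ones. The expected number of such families is at most $(10R(2d)^{10R})^s/s!\le e^{-s}\le n^{-m}$. This proves \eqref{eq:T}.

\smallskip\noindent{\bf Step 2} (Delocalization). We claim that on $\TT$, for every vertex $c$,
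\begin{equation}\label{eq:deloc}
|\Pi\be_c|\le e^{-\Omega(R)}\qquad\text{whenever}\quad I\subseteq\{y:\sigma y\ge(1+\vep/2)\Lambda(z)\}.
\end{equation}
Let $B$ be the ball of radius $R$ about $c$, so that $\exc(B)<m$. Our hypothesis gives $\sigma A_B\preceq\Lambda(z)\Id$. Applying \eqref{eq:bethe} with sign $+$ at $z\sqrt{2/\vep}$, we also have $\|A_B\|\le C\Lambda(z)$ for some $C=C(\vep)$. The polynomial
\[
P(y):=\Big(\frac{\sigma y+C\Lambda(z)}{(1+C)\Lambda(z)}\Big)^{2R}
\]
is non-negative, at most $1$ on the spectrum of $A_B$, and at least $e^{\Omega(R)}$ on $I$. Closed walks of length at most $2R$ from $c$ stay in $B$, so $P(A)_{cc}=P(A_B)_{cc}\le1$. Since $A=W$ on the range of $\Pi$, we get \eqref{eq:deloc}.

\smallskip\noindent{\bf Step 3} (Remote edges). Say that the edge $jl$ is \emph{remote} from $ik$ if it is at distance more than $10R$ from $ik$ and from all short cycles. On $\TT$, all but $n^{2/3}$ oriented edges are remote from any given edge. We claim that if $G\in\TT$ and $jl$ is remote from $ik$, then $(i,k,j,l)$ is a switching and $G'\in\TT$.

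The first assertion is clear. In $G_0:=G\setminus\{ik,jl\}$, each of $j,l$ is at distance at least $10R$ from the other three vertices of $V_0$, and its $2R$-neighborhood is a tree. Hence no short cycle of $G'$ uses a new edge. Let $F\subseteq G'$ be connected, of radius at most $R$. Its cycle space is spanned by cycles of length at most $2R+1$, so any new edge in $F$ is a bridge. The side of that bridge containing $j$ (or $l$) lies in the $2R$-neighborhood of this vertex in $G_0$, so it is a tree. Deleting such pendant trees leaves a connected subgraph of $G$, of radius at most $R$ and of the same excess. Thus $G'\in\TT$.

\smallskip\noindent{\bf Step 4} (Bounding $\zeta_1$). Fix $y_0\ge(1+\vep/2)\Lambda(z)$ and let $I:=\{y:\sigma y\ge y_0+\eta\}$. Let $f$ vanish off $I$, equal $1$ for $\sigma y\ge y_0+2\eta$, and be linear in between. For $y=\sigma\Lambda(r)\in I$ with $r>\sqrt{d-1}$, put $t(y):=\sigma/r$. On $I$ the function $t$ is $O(1)$-Lipschitz and $(d-1)t^2\le1-\Omega(1)$. We may thus take $\omega=O(1/\eta)$, and always $\zeta_1,\zeta_2\le e^{o(R)}$. We claim that
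\begin{equation}\label{eq:zeta-small}
\zeta_1\le e^{-\Omega(R)}\qquad\text{if $G\in\TT$ and $jl$ is remote from $ik$.}
\end{equation}
Fix $\mu\in I$ and $t=t(\mu)$. Let $v(c):=t^{s+1}$ if $c$ is at distance $s\le R$ from $j$ in $G_0$, and $v(c):=0$ otherwise. Then $|v|=O(1)$, and $v$ agrees with $t\be_j$ on $V_0$. Since $\mu t=1+(d-1)t^2$, the vector $(\mu-A)v$ equals $\be_j-t\be_l$ except at depths $R$ and $R+1$. There its squared norm is at most $2((d-1)t^2)^{R+1}$. Also $|pJv|\le n^{-1/2+o(1)}$. Hence $|(\mu-W)v-\be_j+t\be_l|\le e^{-\Omega(R)}$, and up to an error of norm $e^{-\Omega(R)}$,
\[
\theta_\mu=f(\mu)(v-t\be_j)-f(W)v-(g_\mu-tf_\mu)(W)\be_l .
\]
The first term vanishes on $V_0$. Both $f$ and $g_\mu-tf_\mu$ vanish off $I$, so by \eqref{eq:deloc} all entries of the other two terms are $e^{-\Omega(R)}$. Using \eqref{eq:deloc} also for the first part of $\zeta_1$, we obtain \eqref{eq:zeta-small}.

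\smallskip\noindent{\bf Step 5} (Contraction). Let $N(y)$ count the eigenvalues of $\sigma W$ in $[y,\infty)$, and set $\NN:=\bE[\Phi N(y_0)]$. We show that
\begin{equation}\label{eq:contract}
\bE[\Phi N(y_0+2\eta)]\le e^{-\Omega(R)}\NN .
\end{equation}
Define $b_c$ and $b$ as we did $a_c$ and $a$, but for the larger interval $I^+:=\{y:\sigma y\ge y_0\}$. Thus $a_c\le b_c$ and $\sum_cb_c^2=N(y_0)$. Put $\psi:=\ip{Y_{ik}}{Y_{jl}}$ and $\psi':=\ip{Y'_{ij}}{Y'_{ji}}$.

By \eqref{eq:zero}, $\psi$ sums to zero over all pairs of oriented edges. By Step 3, a pair missing from $\sw{\Phi\Phi'\psi}$ has neither edge remote from the other. As $|\psi|\le|Y_{ik}|^2+|Y_{jl}|^2$, this gives the first estimate below. The second follows from Step 3 applied to $G'$:
\begin{equation}\label{eq:two-sides}
\sw{\Phi\Phi'\psi}=O(n^{-1/3}\NN),\qquad\sw{\Phi\Phi'\psi'}=\bE\Big[\Phi\sum_{i\sim j}\ip{Y_{ij}}{Y_{ji}}\Big]+O(n^{-1/3}\NN).
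\end{equation}

To compare $\psi$ and $\psi'$ we first bound $a'$. Let $f^+:\R\to[0,1]$ be $\eta^{-1}$-Lipschitz, equal to $1$ on $I$ and to $0$ off $I^+$. Expand $(f^+(W')-f^+(W))\be_c$ in an eigenbasis of $W$, using \eqref{eq:divided} with $G$ and $G'$ exchanged. As in Lemma \ref{lem:stable}, the eigenvalues in $I^+$ contribute $O(b/\eta)$ to its norm, and the others contribute $O(b'^2/\eta)$. Since $a'_c\le|f^+(W')\be_c|$, we deduce from \eqref{eq:deloc} that
\begin{equation}\label{eq:env}
a'\le e^{o(R)}b+e^{-\Omega(R)}b'\qquad\text{when }G'\in\TT .
\end{equation}
Clearly $\sw{\Phi b^2}+\sw{\Phi'b'^2}\le8d\NN$. Summing first over $jl$ and using \eqref{eq:zeta-small},
\[
\sw{\Phi(\zeta_1+\zeta_1^2)(b_i^2+b_k^2)}\le e^{-\Omega(R)}\NN ,
\]
and symmetrically for $\zeta_2$ and $b_j^2+b_l^2$. Now use \eqref{eq:stable} with $\gamma$ the identity. Bound its first term by Cauchy--Schwarz and $a+a'\le b+b'$, and its second term by \eqref{eq:env}. The result is $\sw{\Phi\Phi'|\psi'-\psi|}\le e^{-\Omega(R)}\NN$.

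Finally, writing $t=t(W)$ on the range of $\Pi$, we have as in \eqref{eq:overlap} that
\[
\sum_{i\sim j}\ip{Y_{ij}}{Y_{ji}}=\tr\big[f(W)^2\big((1+t^2)W-2dt\big)\big]=\tr\big[f(W)^2\,t^{-1}(1-t^2)(1-(d-1)t^2)\big].
\]
After multiplication by $\sigma$ this is at least $\Omega(1)N(y_0+2\eta)$. Together with \eqref{eq:two-sides} this proves \eqref{eq:contract}, uniformly in $y_0$.

Apply \eqref{eq:contract} $M$ times, starting at $y_0=(1+\vep/2)\Lambda(z)$. Since $2M\eta=\vep\le\vep\Lambda(z)/2$, we get $\bE[\Phi N((1+\vep)\Lambda(z))]\le ne^{-M}\le n^{-m}$. In view of \eqref{eq:T}, the proof is complete. \qed

\section{Large degrees}\label{sec:large}

Throughout this section $d_\star\le d\ll n$ and $\sqrt d\le r\le d$, so $r$ exceeds every fixed power of $\log n$. Neighborhoods need no longer be tree-like. We replace the indicator of $\TT$ by a smooth tilt of the measure, and replace balls by the graph of heavy edges.

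\subsection{Heavy edges}
Given $u\in\R_+^n$ and $h>0$, call an edge $ij$ of $G$ \emph{heavy} if
\[
\max(u_i,u_j)>h\qquad\text{or}\qquad u_iu_j>\tau:=h^2/r,
\]
and \emph{light} otherwise. If $|u|^2\le3$ and $h\le1$, the number of heavy oriented edges is at most
\begin{equation}\label{eq:few-heavy}
6d/h^2+9/\tau^2\le15r^2/h^4 .
\end{equation}

\begin{lemma}\label{lem:heavy}
Let $m\in[r^2/4,r^2]$ be an integer. With probability at least $1-e^{-(1-o(1))mL}$ the following holds. For all $u$ with $|u|^2\le3$ and all $h\in[(3L)^{-7},1]$, each component of the graph of heavy edges has excess less than $m$.
\end{lemma}

\begin{proof}
Suppose this fails for some $u,h$. Then the heavy edges contain a connected graph $F$ of excess exactly $m$ and minimal degree at least two. Set $M:=(3L)^{14}\ge h^{-2}$, rank the vertices by decreasing $u_i$, and let $S_0$ consist of the first $s_0:=\lfloor3rM\rfloor$ of them. Note that $s_0\le n$ and $s_0\log n=o(m)$.

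Each heavy edge has an end with $u_i^2>\tau$, and all such vertices lie in $S_0$. So if $F$ has $e$ edges and $v$ vertices outside $S_0$, then $2v\le e\le m+v+s_0$. It follows that
\[
v\le2m,\qquad e\le4m,\qquad e-v\ge m .
\]
For a vertex $j\notin S_0$ of $F$, let $\varrho_j$ be the largest rank of a neighbor of $j$ in $F$. The vertex of rank $\varrho$ has $u_i^2\le3/\varrho$, so $\varrho_j\le3/h^2+3u_j^2/\tau^2$. Thus $\binom{s_0}2+\sum_j\varrho_j\le B:=\lfloor20r^2M^2\rfloor$.

To specify $F$, choose the ordered set $S_0$, then the $v$ other vertices, then the numbers $\varrho_j$, and finally $e$ edges among the at most $B$ pairs these choices allow. By Lemma \ref{lem:sub}, the probability of failure is at most
\[
\sum_{v,e}n^{s_0}\binom nv\binom Bv\binom Be(2p)^e .
\]
Here $\binom nv\le p^{-v}d^v/v!\le p^{-v}\exp(d)$ with $d\le4m$, and $\binom Bv\binom Be=\exp(O(m\log L))$. The sum is thus at most $p^m\exp(o(mL))$.
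\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}
Let $\mathcal L$ be the set of integers $\lambda=\sigma\Lambda(r)$, of either sign, with $\sqrt d/(1-\vep)\le r\le d-1$. For $\lambda\in\mathcal L$ and integer $\alpha\ge0$, set
\[
K(\lambda):=(1-3\vep)\kappa_\sigma r^2L,\qquad I_\alpha(\lambda):=\Big\{y:|y-\lambda|\le r\sum_{s=0}^\alpha(s+L)^{-2}\Big\}.
\]
These windows contain $[\lambda-1,\lambda+1]$ and have length $O(r/L)=o(r)$. Let $\EE(\lambda,\alpha)$ be the event that $W$ has at least $e^\alpha$ eigenvalues in $I_\alpha(\lambda)$. It is empty for $\alpha>\log n$. We shall show that for all large $n$,
\begin{equation}\label{eq:max}
\max_{\lambda\in\mathcal L,\ \alpha\ge0}\ \bP(\EE(\lambda,\alpha))\,\exp\big(K(\lambda)+\alpha\log^2n\big)<1 .
\end{equation}
This suffices. Indeed, if $\lambda^\sigma\ge\Lambda(r)$ then $\EE(\sigma\lceil\lambda^\sigma\rceil,0)$ occurs, and the union bound over the value of $\lceil\lambda^\sigma\rceil$ costs only a factor $d$.

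Suppose that \eqref{eq:max} fails along a subsequence, and let $(\lambda,\alpha)$ attain the maximum. From now on $\sigma$ and $r$ refer to this $\lambda$, and
\[
t:=\sigma/r,\qquad z:=(1-\vep)r\ge\sqrt d,\qquad N:=e^\alpha,\qquad\ell:=\alpha+1+L,\qquad I:=I_{\alpha+1}(\lambda).
\]
Since $L\le\ell\le3\log n$ and $p/N=e^{1-\ell}$, for any fixed $C$ we have
\begin{equation}\label{eq:ell}
\ell^C=o(r),\qquad\ell^C\sqrt{p/N}=o(1).
\end{equation}

\smallskip\noindent{\bf Step 1} (Change of measure). Choose smooth $f_0,f:\R\to[0,1]$ such that $f_0=1$ on $I_\alpha(\lambda)$, $f=1$ on the support of $f_0$, and $f=0$ off $I$. We can arrange that their first derivatives are $O(\ell^2/r)$ and their second derivatives are $O(\ell^4/r^2)$. Let $T:=\tr f_0(W)$, and let $\bQ$ be the probability measure whose density $\Phi$ with respect to $\bP$ is proportional to
\[
\exp\big(-4r^2L\,(1-T/N)_+\big).
\]
Take $q,\Delta$ as in \eqref{eq:q}, so that $\Delta\ge\vep^2r$. Let $\Pi_{\rm out}\succeq\Pi$ be the spectral projection of $W$ on $\{|y|>|\lambda|-\Delta/2\}$. Let $\GG$ be the event that
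\begin{enumerate}
\item[(i)] $T\ge N/2$ and $\tr\Pi\le3N$;
\item[(ii)] $\|W\|\le4r$;
\item[(iii)] $\frac1n\sum_j(q(W)_{jj}-t)^2=o(r^{-2})$ and $\tr\Pi_{\rm out}\le n/\sqrt d$;
\item[(iv)] the conclusion of Lemma \ref{lem:heavy} holds for $m=\lfloor\kappa_\sigma z^2\rfloor$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:good}
\bQ(\GG^c)=O\big(e^{-\log^2n}\big).
\end{equation}
The weight defining $\bQ$ is at most $1$, and equals $1$ on $\EE:=\EE(\lambda,\alpha)$. So $\bQ(\cdot)\le\bP(\cdot)/\bP(\EE)$, where $\bP(\EE)\ge\exp(-K(\lambda)-\log^3n)$ and $\log^3n=o(r^2)$. On $\{T<N/2\}$ the weight is at most $e^{-2r^2L}$. By maximality, $\bP(\EE(\lambda,\alpha+1))\le e^{-\log^2n}\bP(\EE)$. This takes care of (i).

If (ii) fails, then $\EE(\tilde\lambda,0)$ occurs for some $\tilde\lambda\in\mathcal L$ with $|\tilde\lambda|>4r$, and then $K(\tilde\lambda)\ge2K(\lambda)$. By maximality, each of these at most $2d$ events has probability at most $\bP(\EE)\exp(-K(\lambda)+\log^3n)$.

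For (iii) use Lemma \ref{lem:bulk} with $u=2r^2L+n\log d$ and $\delta=\vep^2/4$. Its part (b) gives $\tr\Pi_{\rm out}\lesssim u/r^2=o(n/\sqrt d)$. Lastly, (iv) fails with $\bP$-probability at most $\exp(-(1-2\vep)\kappa_\sigma r^2L)$. This proves \eqref{eq:good}.

All random variables below, apart from the densities $\Phi$ and $\Phi'$, are bounded by a fixed power of $n$. By \eqref{eq:good} we may therefore assume $G\in\GG$ in any average weighted by $\Phi$, and $G'\in\GG$ in any average weighted by $\Phi'$.

\smallskip\noindent{\bf Step 2} (Bounding $\zeta_1$). We use Lemma \ref{lem:stable} with constant $t$ and $\omega=O(\ell^2/r)$. Always $\zeta_1,\zeta_2\lesssim\ell^2/r$. Let $\mu\in I$. If $|y|\le|\lambda|-\Delta/2$, then $f_\mu(y)=f(\mu)/(\mu-y)=f(\mu)q(y)+o(1/r)$. For other $y$, both $f_\mu(y)$ and $q(y)$ are $O(\ell^2/r)$. Moreover $|g_\mu|\lesssim\ell^2/r^2=o(1/r)$. Hence
\[
\zeta_1\lesssim o(1/r)+\max_{c\in V_0}\big|(q(W)-t\,\Id)_{cj}\big|+\frac{\ell^2}{r}\big(|\Pi_{\rm out}\be_j|+|\Pi_{\rm out}\be_l|\big).
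\]
Fix $ik$ and average the square over $jl$. Each row of $q(W)$ has squared norm $O(r^{-2})$. So $c=l$ contributes $O(r^{-2}/d)$, and $c\in\{i,k\}$ contributes $O(r^{-2}/n)$. The remaining terms are controlled by (iii), as $\ell^4=o(\sqrt d)$. Thus on $\GG$, uniformly in $ik$,
\begin{equation}\label{eq:zeta-large}
\frac1{nd}\sum_{(j,l):\ (i,k,j,l)\text{ is a switching}}\zeta_1^2=o(r^{-2}),
\end{equation}
and symmetrically for $\zeta_2$.

We now divide $Y_{ij}$, $a_c$ and $a$ by $\sqrt N$, leaving $\zeta_1,\zeta_2$ unchanged. Lemma \ref{lem:stable} remains valid. With $U_i:=N^{-1/2}f(W)\be_i$ and $u_i:=|U_i|\le a_i$, we have $Y_{ij}=U_i-tU_j$. On $\GG$,
\begin{equation}\label{eq:norm}
\tfrac12\le|u|^2\le\sum_ca_c^2\le3,\qquad\text{and}\qquad\sum_j\ip{y}{U_j}^2\le|y|^2/N\quad\text{for all }y\in\R^n .
\end{equation}
Heavy and light edges are hereafter defined through this $u$, and $\FF$ denotes the graph of heavy edges.

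\smallskip\noindent{\bf Step 3} (Light edges carry uncorrelated messages). The next lemma is the core of the proof.

\begin{lemma}\label{lem:light}
For any non-random $h\in[\ell^{-7},\ell^{-6}]$ and $1$-Lipschitz $\gamma:\R^n\to\R^n$ with $\gamma(0)=0$,
\[
\bE_\bQ\sum_{i\sim j,\ ij\notin\FF}\ip{\gamma(Y_{ij})}{Y_{ji}}=o(r).
\]
\end{lemma}

\begin{proof}
Put $\psi:=\ip{\gamma(Y_{ik})}{Y_{jl}}$ and $\psi':=\ip{\gamma(Y'_{ij})}{Y'_{ji}}\mathbb I_{\{ij\notin\FF'\}}$. Let $\bar A:=J-\Id-A$, so that $A_{ik}A_{jl}\bar A_{ij}\bar A_{kl}$ is the indicator that $(i,k,j,l)$ is a switching. We evaluate $\sw{\Phi'\psi'}$ and $\sw{\Phi\psi}$, and then compare them.

As in \cite{He}, we count switchings exactly. The number that start with a given oriented edge $ij$ is the $(i,j)$ entry of
\[
\bar AA\bar A=\frac{d(n-1-d)^2}{n}J+(\Id+W)^2W .
\]
On $\GG$ the last matrix has Hilbert--Schmidt norm $O(r^2\sqrt{nd})$. Further,
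\begin{equation}\label{eq:prod}
|Y_{ij}||Y_{ji}|\le2u_iu_j+(u_i^2+u_j^2)/r,
\end{equation}
so $\sum_{i\sim j}|Y_{ij}|^2|Y_{ji}|^2=O(1)$. Apply these facts to $G'$. By Cauchy--Schwarz, $\sw{\Phi'\psi'}$ equals $(1-p-1/n)^2$ times the expectation in the lemma, up to an error $O(r^2/\sqrt{nd})=O(r\sqrt p)$.

Next, $\bar A=(1-p)J-(\Id+W)$. The sum of $\psi$ over the switchings of $G$ is the bilinear form of $\bar A\otimes\bar A$, evaluated at the arrays $(A_{ik}\gamma(Y_{ik}))$ and $(A_{jl}Y_{jl})$. On $\GG$ each array has squared norm $O(d)$, and at most $d$ non-zero entries in any row or column. The term $J\otimes J$ vanishes by \eqref{eq:zero}. The two mixed terms are $O(rd^2)$ by Cauchy--Schwarz, and the last term is $O(r^2d)$. Hence $\sw{\Phi\psi}=O(pr)$.

It remains to prove that $\sw{|\Phi'\psi'-\Phi\psi|}=o(r)$. Write $\Phi_*:=\min(\Phi,\Phi')=\Phi(1-\Gamma)=\Phi'(1-\Gamma')$, so that
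\begin{equation}\label{eq:three}
|\Phi'\psi'-\Phi\psi|\le\Phi_*|\psi'-\psi|+\Phi\Gamma|\psi|+\Phi'\Gamma'|\psi'| .
\end{equation}
By \eqref{eq:norm} we have $\sum_{j\sim l}\ip{y}{Y_{jl}}^2\le4d|y|^2/N$, and therefore
\begin{equation}\label{eq:psi2}
\sw{\Phi\psi^2}\lesssim p/N .
\end{equation}

\emph{First term of \eqref{eq:three}.} We have $\sw{\Phi_*(a+a')^2}\lesssim\sw{\Phi a^2}+\sw{\Phi'a'^2}\lesssim d$. By \eqref{eq:zeta-large}, $\sw{\Phi\zeta_1^2|Y_{ik}|^2}+\sw{\Phi\zeta_2^2|Y_{jl}|^2}=o(d/r^2)$. So by \eqref{eq:stable} and Cauchy--Schwarz, the switchings with $ij\notin\FF'$ contribute $o(d/r)+O(\ell^4d/r^2)$. By \eqref{eq:few-heavy} and \eqref{eq:psi2}, those with $ij\in\FF'$ contribute at most
\[
\sw{\Phi'\mathbb I_{\{ij\in\FF'\}}}^{1/2}\sw{\Phi\psi^2}^{1/2}\lesssim r\ell^{14}\sqrt{p/N}.
\]
In view of \eqref{eq:ell} and $d\le r^2$, we get $\sw{\Phi_*|\psi'-\psi|}=o(r)$.

\emph{Second term.} By the definition of $\Phi$ we have $\Gamma\le4r^2L(T-T')_+/N$. If $\phi$ is a unit eigenvector of $W$ with eigenvalue $\mu$, then $(W'-\mu)\phi=\xi\phi$. Taylor's formula, with dots for derivatives, gives
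\[
\ip{\phi}{f_0(W')\phi}\ge f_0(\mu)+\dot f_0(\mu)\ip{\phi}{\xi\phi}-\tfrac12\|\ddot f_0\|_\infty|\xi\phi|^2 .
\]
Sum this over an eigenbasis of the range of $\Pi$. Since $f_0\ge0$, we find that $T-T'\le|\tr\dot f_0(W)\xi|+\frac12\|\ddot f_0\|_\infty\|\xi\Pi\|_{\HS}^2$. Consequently
\[
\Gamma\lesssim r\ell^5\big(a_ia_j+a_ka_l+a_ia_k+a_ja_l+a^2/r\big).
\]
By \eqref{eq:norm}, $\sw{\Phi a_i^2a_j^2}\lesssim p$, $\sw{\Phi a_i^2a_k^2}\lesssim1$ and $\sw{\Phi a^4}\lesssim d$, and similarly for the other two products. Using the involution for the equality,
\begin{equation}\label{eq:Gamma}
\sw{\Phi'\Gamma'^2}=\sw{\Phi\Gamma^2}\lesssim r^2\ell^{10}.
\end{equation}
With \eqref{eq:psi2} this gives $\sw{\Phi\Gamma|\psi|}\lesssim r\ell^5\sqrt{p/N}=o(r)$.

\emph{Third term.} By \eqref{eq:prod} and the definition of a light edge, $|\psi'|\le4\tau$. So by \eqref{eq:Gamma} the switchings with $\Gamma'>1/2$ contribute $O(\tau r^2\ell^{10})=O(r/\ell^2)$. If $\Gamma'\le1/2$, then $\Phi'\le2\Phi_*$, whence
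\[
\Phi'\Gamma'|\psi'|\le\Phi_*|\psi'-\psi|+2\big(\Phi'\Gamma'^2\big)^{1/2}\big(\Phi\psi^2\big)^{1/2}.
\]
Both terms on the right average to $o(r)$, by the bounds above.
\end{proof}

\noindent{\bf Step 4} (Heavy edges must contribute). For a family $X=(X_i)$ of vectors and an $n\times n$ matrix $M$, write $|X|^2:=\sum_i|X_i|^2$ and $\ip{X}{MX}:=\sum_{i,j}M_{ij}\ip{X_i}{X_j}$. Since $U_i$ lies in the range of $\Pi$,
\begin{equation}\label{eq:eigen}
\sum_{j:\,j\sim i}U_j=WU_i=\lambda U_i+o(ru_i).
\end{equation}
As $t\lambda=1+(d-1)t^2$, we have on $\GG$ that
\[
t\sum_{i\sim j}\ip{Y_{ij}}{Y_{ji}}=t(1+t^2)\ip{U}{AU}-2t^2d|U|^2=\big(1-d/r^2+o(1)\big)|U|^2\ge\vep/2 .
\]
By the same expansion, the heavy edges contribute at most $2r^{-1}|\ip{U}{A_\FF U}|$ to this sum. Lemma \ref{lem:light}, with $\gamma$ the identity, thus gives for any choice of $h\in[\ell^{-7},\ell^{-6}]$ that
\begin{equation}\label{eq:contra}
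\bE_\bQ|\ip{U}{A_\FF U}|\ge\vep r/5 .
\end{equation}

Suppose that $N>1/p$, so that $\ell\le3\log N$. By \eqref{eq:norm}, $\sum_{i,j}\ip{U_i}{U_j}^2\le3/N$. Then \eqref{eq:few-heavy} and Cauchy--Schwarz give $|\ip{U}{A_\FF U}|\lesssim r\ell^{14}/\sqrt N=o(r)$, contradicting \eqref{eq:contra}. We may thus assume that $N\le1/p$, and hence $\ell\le3L$. In that case (iv) applies to $\FF$. Using \eqref{eq:bethe} for each component, once at $\sigma z$ and once at $2r$, we get on $\GG$ that
\begin{equation}\label{eq:F}
H_\FF(\sigma z)\succeq0,\qquad\|A_\FF\|\le3r .
\end{equation}

\smallskip\noindent{\bf Step 5} (No localized mass). Let $\nu(y):=y^2\,\#\{i:u_i>y\}$. On $\GG$ the sum of $\nu$ along any geometric progression of ratio $2$ is at most $\frac43|u|^2\le4$. The number of powers of $2$ in $[\ell^{-7},\ell^{-6}]$ diverges. So we can choose $h$ among them such that, with $s:=h/r$,
\begin{equation}\label{eq:pigeon}
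\bE_\bQ[\nu(h)+\nu(s)]=o(1).
\end{equation}
Let $\gamma(y):=(1-2s/|y|)_+\,y$. This is the identity minus the projection on a ball, so it is $1$-Lipschitz. Put $Z_i:=\gamma(U_i)$ and $S:=\{i:u_i>s\}$. Note that $\ip{Z_i}{U_i}\ge|Z_i|^2$ and $|U_i-Z_i|\le2s$. By \eqref{eq:eigen}, $t\sum_{j:j\sim i}Y_{ji}=U_i+o(u_i)$, so on $\GG$,
\begin{equation}\label{eq:Z}
|Z|^2\le t\sum_{i\sim j}\ip{Z_i}{Y_{ji}}+o(1).
\end{equation}

Consider first the light edges in \eqref{eq:Z}. For these $|Y_{ij}-U_i|=u_j/r\le s$, so $\gamma(Y_{ij})=Z_i=0$ unless $i\in S$. Replacing $Z_i$ by $\gamma(Y_{ij})$ therefore changes their total by at most
\[
r^{-2}\sum_{i\in S}\ \sum_{j:\,j\sim i,\ u_j\le h}u_j(u_j+u_i/r)\lesssim r^{-2}\big(p|S|+\|W\|\,|S|^{1/2}h\big)+d/r^3 .
\]
Here we used $A=pJ+W$ and $\sum_{j:u_j\le h}u_j^4\le3h^2$. As $|S|=\nu(s)r^2/h^2$, the right side is $O(pL^{14}+\nu(s)^{1/2}+1/r)$. By \eqref{eq:pigeon} and Lemma \ref{lem:light}, the light edges contribute $o(1)$ to the $\bQ$-mean of \eqref{eq:Z}.

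The heavy edges contribute at most
\begin{equation}\label{eq:heavy-part}
t\ip{Z}{A_\FF Z}-t^2\ip{Z}{D_\FF Z}+\frac{2s}{r}\sum_{i\sim j,\ ij\in\FF}|Z_i| .
\end{equation}
In the last term, the vertices with $u_i>h$ give at most $2h\sum_{i:u_i>h}u_i\lesssim\nu(h)^{1/2}$. If $u_i\le h$ and $ij$ is heavy, then $u_j>\tau/h=s$. Such pairs give at most $2sr^{-1}\|A_\FF\|\,|Z|\,|S|^{1/2}\lesssim\nu(s)^{1/2}$. Next, \eqref{eq:F} implies $\sigma A_\FF\preceq z\,\Id+D_\FF/z$. Since $D_\FF\preceq z^2\Id$, the first two terms of \eqref{eq:heavy-part} add up to at most
\[
\frac zr|Z|^2+\Big(\frac1{rz}-\frac1{r^2}\Big)z^2|Z|^2=(1-\vep^2)|Z|^2 .
\]
Taking $\bQ$-means in \eqref{eq:Z}, we conclude that $\vep^2\,\bE_\bQ|Z|^2=o(1)$.

Each heavy edge has an end with $u_i>\sqrt\tau=s\sqrt r\ge4s$, and at such a vertex $u_i\le2|Z_i|$. Hence $|\ip{U}{A_\FF U}|\le4\|A_\FF\|\,|Z|\,|U|\lesssim r|Z|$ on $\GG$. The $\bQ$-mean of this is $o(r)$, which contradicts \eqref{eq:contra}. This establishes \eqref{eq:max}, and with it the proposition. \qed

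\section{The upper tail rates}\label{sec:end}

\subsection{Proof of Theorem \ref{thm:main}}
The upper bound on $\UT^\sigma$ is Proposition \ref{prop:plant}. For the lower bound, note that $r\ge x/2\ge(1+\delta/2)\sqrt d$, so $z:=(1-\vep)r\ge\sqrt d$ for all small $\vep>0$. For those $n$ with $d\ge d_\star$, apply Proposition \ref{prop:large}. For the others, $L\sim\log n$ and
\[
\Lambda(r)-\Lambda(z)=\vep r\Big(1-\frac{d-1}{rz}\Big)\ge\vep^2r\ge\frac{\vep^2}2\Lambda(z).
\]
By \eqref{eq:bethe}, Proposition \ref{prop:small} applies with $m=\lfloor\kappa_\sigma z^2\rfloor$ and with $\vep^2/2$ in place of $\vep$. In both cases $\UT^\sigma(n,d,x)\ge(1-4\vep)\kappa_\sigma r^2L$ for large $n$, and we let $\vep\downarrow0$. \qed

\subsection{Proof of Corollary \ref{cor:ldp}}
For $y>2$, Theorem \ref{thm:main} shows that $\bP(\lambda^\sigma\ge y\sqrt d)$ decays at speed $dL$ with the stated rate. That rate is positive, continuous, strictly increasing and unbounded on $(2,\infty)$. For $y<2$, Lemma \ref{lem:bulk}(a), applied to a bump function near $2\sigma$, gives $\bP(\lambda^\sigma\le y\sqrt d)\le e^{-n\log d}$, and $n\log d\gg dL$. These two tail estimates give the upper bound for closed sets. Taking differences of tails gives the lower bound for open sets. \qed

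\subsection{Proof of Theorem \ref{thm:fixed}}
Let $m:=m_\sigma(r)$. Lemma \ref{lem:bethe}(a) gives $m\ge1$, and $m\le d^2$ since $\rho(K_{d,d})\ge d-1$. Choose $z\in(\sqrt{d-1},r)$ with $m_\sigma(z)=m$. By the definition of $m_\sigma$, together with Lemma \ref{lem:bethe}(b) if $\sigma=-$, Proposition \ref{prop:small} applies for small $\vep$. It yields $\bP(\lambda^\sigma\ge\Lambda(r))\le n^{-m+o(1)}$.

Conversely, let $F$ attain $m_\sigma(r)$. There are $z>r$ and a vector $v$ with $\ip{v}{H_F(\sigma z)v}<0$ (if $\sigma=-$, flip the signs on one side of $F$). Form $F_s$ by attaching trees to $F$ so that all vertices at distance less than $s$ from $F$ have degree $d$. Extend $v$ by $v_b:=\sigma v_a/z$ whenever $b$ is a child of $a$. Each new vertex adds $(v_a-\sigma zv_b)^2=0$ to the quadratic form. Moreover,
\[
z\big(\Lambda(z)\Id-\sigma A_{F_s}\big)=H_{F_s}(\sigma z)+d\,\Id-D_{F_s},
\]
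and $\ip{v}{(d\,\Id-D_{F_s})v}\to0$ as $s\to\infty$, because $z^2>d-1$. So for some fixed $s$, $\sigma\ip{v}{A_{F_s}v}>\Lambda(z)|v|^2$. For large $n$, an induced copy of $F_s$ in $G$ therefore forces $\lambda^\sigma\ge\Lambda(r)$.

Let $X$ count the copies of $F_s$ in $G$. Since $\exc(F_s)=m$, Lemma \ref{lem:sub} gives $\bE X=\Omega(n^{-m})$. Any union of two copies has excess at least $m$, so $\bE X^2=O(n^{-m})$, and thus $\bP(X>0)=\Omega(n^{-m})$. The probability that some copy is not induced is $O(n^{-m-1})$. Hence $\bP(\lambda^\sigma\ge\Lambda(r))=\Omega(n^{-m})$. \qed

\end{document}
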